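\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\obs}{obs}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\To}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the refined Deligne--Illusie theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth scheme over a perfect field $k$ of characteristic $p>0$ which lifts to $W_2(k)$. We give an elementary proof, the same for all $p$, that the truncations of its de Rham complex in $p$ consecutive degrees are decomposable. This is the theorem of Achinger and Suh, in the stronger form due to Drinfeld, Bhatt--Lurie, and Li--Mondal. The proof uses the Cartier isomorphism, the K\"unneth formula, and the Deligne--Illusie splitting in degree one. From these we write down an endomorphism of the de Rham complex acting by $q$ on its $q$-th cohomology sheaf.

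By a separate argument, which needs no lifting, we recover the truncations in $p$ consecutive degrees from the truncation in degrees at most one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Decompositions of the de Rham complex}

Let $X$ be a smooth scheme over a perfect field $k$ of characteristic $p>0$, with relative Frobenius $F\colon X\to X'$, and put $K=F_*\Omega^\bullet_{X/k}$. Deligne and Illusie \cite[Th\'eor\`eme~2.1]{DI} attach to a flat lifting of $X$ to $W_2(k)$ a morphism in the derived category
\begin{equation}\label{eqn:s}
  s\colon \cH^1(K)[-1]\To K
  \qquad\text{inducing the identity on $\cH^1$.}
\end{equation}
It is given by the \v{C}ech cocycle formed by the differentials and the differences of local liftings of Frobenius, divided by $p$. Antisymmetrizing the powers of $s$, they decompose $\tau_{<p}K$. Our aim is a short deduction from \eqref{eqn:s} of the following refinement.

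\begin{theorem}\label{thm:main}
If $X$ lifts to $W_2(k)$, then $\tau_{[a,b]}K$ is decomposable whenever $a\leq b<a+p$.
\end{theorem}

Achinger and Suh \cite[Theorem~1.1]{AS} proved this for $b<a+\max(p-1,2)$. The range stated here is due to Drinfeld \cite[\S5.12.1]{Drinfeld}, Bhatt--Lurie \cite[Remarks~4.7.18--4.7.19]{BL}, and Li--Mondal \cite{LM}, and Petrov \cite{Petrov} showed that it is optimal. It follows from the theorem that, for liftable $X$, the differentials $d_2,\ldots,d_p$ vanish in the conjugate spectral sequence
\begin{equation}\label{eqn:conj}
  E_2^{ij}=H^i(X',\Omega^j_{X'/k})\quad\Rightarrow\quad H^{i+j}(X,\Omega^\bullet_{X/k}).
\end{equation}

The proof in \cite{AS} has two parts. For odd $p$ it relies on derived divided powers and their comparison with Koszul complexes. For $p=2$ it computes the class of a gerbe by a long calculation on a hypercovering. The proofs in \cite{Drinfeld,BL,LM} come from symmetries of ring stacks built out of Witt vectors; see \cite[\S2.3]{Bhatt} for a recent account. Ogus \cite{Ogus} realizes these symmetries on prismatic envelopes. None of these tools is needed for the proof below, which is contained in Section~\ref{s:euler}.

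\subsection{An Euler operator}

We take from Drinfeld and Bhatt--Lurie the idea of separating the cohomology sheaves of $K$ by the eigenvalues of an endomorphism: their Sen operator acts on $\cH^q(K)$ by $-q$. Our contribution is a direct construction of an operator of this kind.

Recall that a derivation of a commutative algebra is a linear form on $J/J^2$, where $J$ is the ideal of the diagonal. For $J=\ker(K\otimes K\to K)$, the quotient $J/J^2$ is acyclic. However, a computation in one variable shows that $J/J^{p+1}$ has exactly the cohomology one wants, namely the module of differentials of the exterior algebra $\cH^*(K)$. The map $s$ then yields a diagram
\begin{equation}\label{eqn:theta}
  K\xrightarrow{\ \omega\,\mapsto\,1\otimes\omega-\omega\otimes1\ }
  J/J^{p+1}
  \xleftarrow{\ \sim\ }
  K\otimes\cH^1(K)[-1]
  \xrightarrow{\ \mult\circ(\id\otimes s)\ }K,
\end{equation}
whose composite $\Theta$ acts on $\cH^q(K)$ by $q$. Theorem~\ref{thm:main} follows by linear algebra, and so does a $\mathbf{Z}/p$-grading of the whole complex (Corollary~\ref{cor:grading}). We do not need, and do not prove, a comparison of $-\Theta$ with the Sen operator.

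The closest precedents for this use of $K\otimes K$ are the decomposition of $F^*K$, due to Bhatt and Vologodsky (see \cite[\S1]{PetrovSplit}), and that of $K\otimes K$ in \cite[Theorem~3.5]{IY}. Those results are proved with the de Rham gerbe or the Azumaya algebra of differential operators, and Lemma~\ref{lem:diagonal} may be viewed as an elementary first-order substitute for them. In degree zero, the $J$-adic filtration is the familiar canonical filtration of $F^*F_*\cO_X$, studied for example in \cite{Sun}.

\subsection{Truncations without a lifting}

Achinger and Suh also describe the truncations of $K$ when $X$ does not lift. In Section~\ref{s:reconstruction}, which is independent of Section~\ref{s:euler}, we prove this description for all $p$ at once.

\begin{theorem}\label{thm:reconstruction}
For every smooth $X$ over $k$, every $q\geq0$, and $0\leq m<p$, there is an isomorphism
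\[
  \tau_{\geq q-m}\,L\Gamma^q(\tau_{\leq1}K)\ \simeq\ \tau_{[q-m,q]}K
\]
in the derived category of $X'$. Here $L\Gamma^q$ denotes the derived divided power.
\end{theorem}

This is the statement of \cite[Theorem~1.4]{AS}. It is deduced there from a result which requires $q=m$ or that $m+1$ be a nonzerodivisor. That result does not reach the case $m=p-1$, $q\geq p$, which is treated in \cite[\S4]{AS} for $p=2$ only (compare the question in \cite[\S1.4]{AS}). We keep the multiplication map used by Achinger and Suh, and subtract from it one correction term. This term is built from the inverse Cartier operator, as is the key step of their calculation for $p=2$. We then recover their answer to a question of Katz \cite[Theorem~1.3]{AS}.

\begin{corollary}\label{cor:katz}
For every smooth $X$ over $k$, the differential $d_2$ of \eqref{eqn:conj} is given by cup product and contraction with $-\obs$, where $\obs\in H^2(X',T_{X'/k})$ is the obstruction to lifting $X'$ to $W_2(k)$.
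\end{corollary}

\subsection*{Notation}

We may and do assume that $X$ is connected, of dimension $n$. We write $\cO=\cO_{X'}$ and $D(X')$ for the derived category of $\cO$-modules. Unadorned tensor products are over $\cO$ and obey the Koszul sign rule. Truncations are the canonical ones. A complex is \emph{decomposable} if in $D(X')$ it is the direct sum of its shifted cohomology sheaves.

Put $\cH^q=\cH^q(K)$, $\cH=\bigoplus_q\cH^q$, and $V=\cH^1$. We use the Cartier isomorphism \cite[Theorem~7.2]{Katz}: there is an isomorphism of graded $\cO$-algebras
\[
  C^{-1}\colon\bigoplus_q\Omega^q_{X'/k}\xrightarrow{\ \sim\ }\cH,
  \qquad C^{-1}(df')=[f^{p-1}df],
\]
where $f'$ is the pull-back of $f\in\cO_X$ along the projection $X'\to X$. In particular, $V$ is locally free and $\cH=\ext V$.

\section{The Euler operator}\label{s:euler}

\subsection{The ideal of the diagonal}

The terms and the cohomology sheaves of the bounded complex $K$ are locally free. Hence $K\otimes-$ preserves quasi-isomorphisms, and the K\"unneth formula identifies the algebra $\cH^*(K\otimes K)$ with $\cH\otimes\cH$. Consider the kernels of the two multiplication maps:
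\[
  J=\ker(K\otimes K\to K),\qquad I=\ker(\cH\otimes\cH\to\cH).
\]
The powers of $J$ are differential graded ideals of $K\otimes K$.

\begin{lemma}\label{lem:diagonal}
The inclusions into $K\otimes K$ identify $\cH^*(J)$ with $I$ and $\cH^*(J^{p+1})$ with $I^2$. Consequently,
\[
  \cH^*(J/J^{p+1})=I/I^2.
\]
\end{lemma}

\begin{proof}
The assertion is local, so we may choose \'etale coordinates $x_1,\ldots,x_n$ on $X$. Then
\begin{equation}\label{eqn:local}
  K=\cO[x_1,\ldots,x_n]/(x_i^p-x_i')\otimes\ext(dx_1,\ldots,dx_n).
\end{equation}
The elements $t_i=1\otimes x_i-x_i\otimes1$ satisfy $t_i^p=0$. Using them in place of the $1\otimes x_i$ as generators over $K\otimes1$, we obtain an isomorphism of differential graded algebras
\[
  K\otimes K=K\otimes_{\mathbf{F}_p}A,\qquad
  A=\mathbf{F}_p[t_1,\ldots,t_n]/(t_i^p)\otimes_{\mathbf{F}_p}\ext(dt_1,\ldots,dt_n).
\]
Give $t_i$ and $dt_i$ weight one. The differential preserves weights, and $J$ is generated by the $t_i$ and $dt_i$. Thus $J^r$ is the part of weight $\geq r$, a direct summand of the complex $K\otimes K$.

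In one variable, the formula $d(t^j)=jt^{j-1}dt$ shows that the cohomology of $A$ has basis $1$, $[t^{p-1}dt]$. By the K\"unneth formula,
\[
  \cH^*(K\otimes K)=\cH\otimes_{\mathbf{F}_p}\ext(u_1,\ldots,u_n),
  \qquad u_i=[t_i^{p-1}dt_i]\ \text{ of weight }p.
\]
Multiplication is the identity on $\cH$ and kills the $u_i$, so $I=(u_1,\ldots,u_n)$. Therefore the part of weight $\geq1$ is $I$, and the part of weight $\geq p+1$ is $I^2$. The last assertion follows from the long exact cohomology sequence.
\end{proof}

\subsection{Construction of the operator}

\begin{proposition}\label{prop:theta}
Given a morphism $s$ as in \eqref{eqn:s}, there is an endomorphism $\Theta$ of $K$ in $D(X')$ which acts on $\cH^q$ as multiplication by $q$, for every $q$.
\end{proposition}

\begin{proof}
Define maps of complexes $\partial\colon K\to J/J^{p+1}$ and $\pi\colon K\otimes K\to J/J^{p+1}$ by
\[
  \partial\omega=1\otimes\omega-\omega\otimes1,\qquad
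  \pi(\xi\otimes\omega)=\xi\otimes\omega-\xi\omega\otimes1=(\xi\otimes1)\,\partial\omega.
\]
Both factor through $J$, so by Lemma~\ref{lem:diagonal} they are given on cohomology by the same formulas, with values in $I/I^2$. Hence the morphism
\[
  \alpha=\pi\circ(\id\otimes s)\colon K\otimes V[-1]\To J/J^{p+1}
\]
induces on cohomology the map
\[
  \cH\otimes V\To I/I^2,\qquad h\otimes v\mapsto(h\otimes1)\,\partial v.
\]
This map is bijective. Indeed, $\cH\otimes\cH$ is the exterior algebra on $(V\otimes1)\oplus(1\otimes V)=(V\otimes1)\oplus\partial V$, and $I$ is the ideal generated by $\partial V$. So $\alpha$ is invertible in $D(X')$, and as in \eqref{eqn:theta} we put
\[
  \Theta=\mult\circ(\id\otimes s)\circ\alpha^{-1}\circ\partial.
\]
For local sections $v_1,\ldots,v_q$ of $V$, we have modulo $I^2$
\[
  \partial(v_1\cdots v_q)
  =\prod_j(v_j\otimes1+\partial v_j)-\prod_j(v_j\otimes1)
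  \equiv\sum_j(-1)^{q-j}(v_1\cdots\widehat{v_j}\cdots v_q\otimes1)\,\partial v_j.
\]
It follows that $\Theta(v_1\cdots v_q)=\sum_j(-1)^{q-j}\,v_1\cdots\widehat{v_j}\cdots v_q\cdot v_j=q\,v_1\cdots v_q$.
\end{proof}

\subsection{Application to truncations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lifting provides $s$, and hence $\Theta$. Fix $a$. For $b\geq a-1$, put $T_b=\tau_{[a,b]}K$ and $\Phi_b=\prod_{i=a}^b(\Theta-i)$. By functoriality of truncation, $\Theta$ acts on the exact triangles
\begin{equation}\label{eqn:triangle}
  T_{b-1}\To T_b\xrightarrow{\ \pr\ }\cH^b[-b]\To T_{b-1}[1]\qquad(b\geq a).
\end{equation}
We claim that $\Phi_b=0$ on $T_b$. This is clear for $T_{a-1}=0$. If $\Phi_{b-1}$ vanishes on $T_{b-1}$, then on $T_b$ it factors as
\[
  \Phi_{b-1}=\sigma_b\circ\pr\qquad\text{for some }\ \sigma_b\colon\cH^b[-b]\To T_b.
\]
Since $\pr\circ(\Theta-b)=0$, we get $\Phi_b=0$ on $T_b$, and the claim follows by induction.

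The morphism $\sigma_b$ acts on $\cH^b$ by $\prod_{i=a}^{b-1}(b-i)=(b-a)!$. For $b<a+p$ this is a unit, so \eqref{eqn:triangle} splits and $T_b\simeq T_{b-1}\oplus\cH^b[-b]$. The theorem follows by induction on $b$.
\end{proof}

The same argument gives a decomposition of the whole complex, of the form found in \cite{Drinfeld,BL,LM}.

\begin{corollary}\label{cor:grading}
If $X$ lifts to $W_2(k)$, then $K\simeq\bigoplus_{r\in\mathbf{Z}/p}K_r$ in $D(X')$, where $\cH^q(K_r)=0$ unless $q\equiv r\pmod p$.
\end{corollary}

\begin{proof}
The claim above, with $a=0$ and $b=n$, says that $\prod_{i=0}^n(\Theta-i)=0$ on $K$. The Chinese remainder theorem gives orthogonal idempotents in $\mathbf{F}_p[\Theta]$, indexed by $r\in\mathbf{Z}/p$ and with sum $1$, such that the $r$-th one acts on $\cH^q$ by $1$ if $q\equiv r$ and by $0$ otherwise. Idempotents split in $D(X')$, as in any triangulated category with direct sums \cite[Proposition~3.2]{BN}.
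\end{proof}

\begin{remark}
The field $k$ and the lifting were used only to obtain $s$. The results of this section therefore hold for a smooth morphism of constant relative dimension to any scheme of characteristic $p$, provided that $\tau_{\leq1}K$ is decomposable.
\end{remark}

\section{Truncations without a lifting}\label{s:reconstruction}

In this section $X$ need not lift. We write $E=\tau_{\leq1}K=[K^0\to Z]$, where $Z$ is the sheaf of closed one-forms. We fix $q\geq0$ and put $a=q-p+1$. Exterior powers with negative exponent are zero.

\subsection{Koszul complexes}

To a complex $P=[P^0\to P^1]$ of vector bundles in degrees $0$ and $1$ one attaches the differential graded algebras
\[
  S(P)=\Sym(P^0)\otimes\ext P^1,\qquad G(P)=\Gamma(P^0)\otimes\ext P^1.
\]
Their differentials extend that of $P$, with $d(y^{[j]})=y^{[j-1]}dy$ in $G(P)$. They are graded by weight, with $P$ in weight one, and we indicate the weight by a subscript. The Koszul complex $G_q(P)$ is the standard representative of $L\Gamma^q(P)$; see \cite[I, 4.3.2.1]{Illusie} and \cite[Corollary~1.2.7]{KS}.

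By \eqref{eqn:local} and the Cartier isomorphism, we have locally
\[
  E\simeq\cO\cdot1\ \oplus\ V[-1]\ \oplus\ \bigoplus_l\,[\cO f_l\xrightarrow{\ \sim\ }\cO\,df_l],
\]
where $f_l$ runs over the nonconstant monomials in the $x_i$ with exponents less than $p$. Put $S=S(E)$ and $G=G(E)$. The inclusions of $E$ in $G$ and in $K$ extend to maps of differential graded algebras from $S$, which in weight $q$ give
\[
  G_q\xleftarrow{\ \nu\ }S_q\xrightarrow{\ \mu\ }\tau_{\leq q}K.
\]
These are the maps of \cite[Theorem~2.8 and Remark~2.9]{AS}. To describe them locally, let $e$ and $y_l$ denote the sections $1$ and $f_l$ of $K^0$ regarded as generators of weight one, and put $w_l=[y_l^{p-1}dy_l]$.

\begin{lemma}\label{lem:koszul}
Let $N$ be the kernel of $\cH^a(\nu)$. Locally, we have
\[
  \cH^i(S_q)=e^{q-i}\ext^iV\quad(a<i\leq q),\qquad
  \cH^a(S_q)=e^{p-1}\ext^aV\oplus N,\qquad
  N=\bigoplus_l(\ext^{a-1}V)\,w_l.
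\]
The map $\nu$ induces a quasi-isomorphism $(\tau_{\geq a}S_q)/N[-a]\to\tau_{\geq a}G_q$.
\end{lemma}

\begin{proof}
The cohomology of $\cO[y]\otimes\ext(dy)$ is $\cO[y^p]\otimes\ext(y^{p-1}dy)$, and that of its divided power analogue is $\cO$. By the K\"unneth formula,
\[
  \cH^*(S)=\cO[e,(y_l^p)_l]\otimes\ext V\otimes\ext((w_l)_l),\qquad
  \cH^*(G)=\Gamma(\cO e)\otimes\ext V.
\]
Weight minus degree equals $0$ on $V$, $1$ on $e$, $p-1$ on $w_l$, and $p$ on $y_l^p$. Listing the monomials on which it is at most $p-1$ gives the stated summands of $\cH^i(S_q)$ for $i\geq a$. Finally, $\nu$ kills $w_l$ and sends $e^j\omega$ to $j!\,e^{[j]}\omega$ for $\omega\in\ext V$, and $j!$ is a unit for $j<p$.
\end{proof}

\subsection{The correction term}

On cohomology, $\mu$ sends $e^j\omega$ to $\omega$. It does not kill $N$ in general, because $\mu(w_l)=[f_l^{p-1}df_l]$. The next lemma removes this defect.

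\begin{lemma}\label{lem:correction}
There is a morphism $\varepsilon\colon S_q\to\cH^a[-a]$ in $D(X')$ whose effect on $\cH^a(S_q)$ agrees with that of $\mu$ on $N$ and is zero on $e^{p-1}\ext^aV$.
\end{lemma}

\begin{proof}
Pull-back along $X'\to X$ followed by $C^{-1}$ defines an additive map $c\colon Z\to V$ with
\[
  c(gz)=g^pc(z)\quad(g\in\cO),\qquad c(df)=[f^{p-1}df]\quad(f\in K^0).
\]
Let $R=S([Z\xrightarrow{\id}Z])$, the de Rham complex of $\Sym Z$ over $\cO$. Write $\bar z$ and $d\bar z$ for the generators of degrees $0$ and $1$ corresponding to $z\in Z$. The one-variable computation in the previous proof shows that $\cH^i(R_p)=0$ for $i>1$, and that $z\mapsto[\bar z^{p-1}d\bar z]$ carries a local basis of $Z$ to a basis of $\cH^1(R_p)$. Like $c$, this map is additive and $p$-linear, since it comes from the inverse Cartier operator of $\Sym Z$. Thus $c$ factors through it by a unique linear map $\cH^1(R_p)\to V$, and we obtain a morphism in $D(X')$
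\[
  \gamma\colon R_p\To\cH^1(R_p)[-1]\To V[-1],\qquad[\bar z^{p-1}d\bar z]\mapsto c(z).
\]

Give $\cH$ the zero differential, and define a map of graded algebras $\rho\colon S\to\cH\otimes R$ on generators by
\[
  \rho(f)=1\otimes\overline{df}\quad(f\in K^0),\qquad
  \rho(z)=[z]\otimes1+1\otimes d\bar z\quad(z\in Z).
\]
It commutes with the differentials because $[df]=0$. Let $\varepsilon$ be the composite
\[
  S_q\To\cH^{a-1}[1-a]\otimes R_p
  \xrightarrow{\ \id\otimes\gamma\ }\cH^{a-1}[1-a]\otimes V[-1]
  \xrightarrow{\ \mult\ }\cH^a[-a],
\]
where the first arrow is the corresponding component of $\rho$. As $\rho(e)=0$, it kills $e^{p-1}\ext^aV$. For $\omega\in\ext^{a-1}V$, the first arrow sends $\omega w_l$ to $\omega\otimes[\bar z^{p-1}d\bar z]$ with $z=df_l$. Hence $\varepsilon(\omega w_l)=\omega\,c(df_l)=\mu(\omega w_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
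It suffices to treat $m=p-1$, since the other cases follow by truncating further. Compose $\varepsilon$ with the inclusion $\cH^a[-a]\to\tau_{[a,q]}K$, and consider the induced morphism
\[
  \mu-\varepsilon\colon\tau_{\geq a}S_q\To\tau_{[a,q]}K.
\]
On cohomology it kills $N$ and sends $e^j\omega$ to $\omega$ for $j<p$. Since the target has no cohomology below degree $a$, a morphism into it from $N[-a]$ is determined by its effect on $\cH^a$. So $\mu-\varepsilon$ vanishes on $N[-a]$, and factors in $D(X')$ through $(\tau_{\geq a}S_q)/N[-a]$. By Lemma~\ref{lem:koszul}, we obtain a morphism
\begin{equation}\label{eqn:iso}
  \tau_{\geq a}G_q\To\tau_{[a,q]}K,\qquad\text{given on cohomology by }\ e^{[j]}\omega\mapsto\omega/j!.
\end{equation}
It is therefore an isomorphism.
\end{proof}

\subsection{Truncations in two consecutive degrees}

Let $\delta^q\in\Ext^2(\cH^q,\cH^{q-1})$ be the class such that $\delta^q[-q]$ is the connecting morphism of the truncation triangle of $\tau_{[q-1,q]}K$. It induces the differential $d_2$ on the $q$-th row of \eqref{eqn:conj}. Up to a sign independent of $q$, it is the class of the extension
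\[
  0\To\cH^{q-1}\To K^{q-1}/dK^{q-2}\xrightarrow{\ d\ }\ker(d|_{K^q})\To\cH^q\To0.
\]
Deligne and Illusie showed that $\delta^1=-\obs$ \cite[Proposition~3.3 and Th\'eor\`eme~3.5]{DI}.

\begin{proof}[Proof of Corollary~\ref{cor:katz}]
Let $q\geq1$. Define $G_q\to E\otimes\cH^{q-1}[1-q]$ to be zero in degrees below $q-1$, and in degrees $q-1$ and $q$ by
\[
  f\,z_1\cdots z_{q-1}\mapsto f\otimes[z_1\cdots z_{q-1}],\qquad
  z_1\cdots z_q\mapsto\sum_j(-1)^{j-1}z_j\otimes[z_1\cdots\widehat{z_j}\cdots z_q].
\]
This is a map of complexes, again because $[df]=0$. Together with \eqref{eqn:iso}, it gives a morphism $\tau_{[q-1,q]}K\to E\otimes\cH^{q-1}[1-q]$. On $\cH^{q-1}$ this morphism is the identity, and on $\cH^q$ it is the comultiplication $\eta\colon\ext^qV\to V\otimes\ext^{q-1}V$. By naturality of the extension class,
\[
  \delta^q=(\delta^1\otimes\id)\circ\eta.
\]
In other words, $\delta^q$ is contraction with $\delta^1=-\obs$.
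\end{proof}

\end{document}
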